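\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmdef}[theorem]{Theorem-Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{remark}{Remark}
\newtheorem*{notation}{Notation}
\newenvironment{property}[1]{\begin{trivlist}\item[\hskip\labelsep{\bfseries Property #1.}]}{\end{trivlist}}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\kk}{\Bbbk}
\newcommand{\bP}{\mathbf P}
\newcommand{\I}{\mathbf I_*}
\newcommand{\cB}{\mathcal B}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\GL}{\mathrm{GL}}
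\newcommand{\Psig}{P^\sigma}
\newcommand{\ps}{\mathsf s}
\newcommand{\pt}{\mathsf t}
\newcommand{\pmm}{\mathsf m}
\newcommand{\po}{\mathsf o}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\codim}{codim}

\begin{document}
\title{Negative coefficients in Kazhdan-Lusztig theory on involutions:\\ the symmetric group case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lusztig and Vogan attach to involutions $y,w$ in a Coxeter group a polynomial $\Psig_{y,w}$, whose coefficients are bounded in absolute value by those of the Kazhdan-Lusztig polynomial $P_{y,w}$. Marberg's computations exhibit negative coefficients in every finite irreducible type of rank at least three, with one exception: for ordinary involutions in the symmetric group, all computed coefficients are nonnegative. We prove that this exception disappears in large rank. We give an explicit negative coefficient in $S_{12}$, and show that every finite sequence of integers occurs among the consecutive coefficients of some $\Psig_{y,w}$ in a symmetric group. Moreover, $\Psig_{y,w}(1)$ can be negative, and $\Psig_{y,w}$ can agree with $-P_{y,w}$ in arbitrarily many consecutive nonzero coefficients. As a consequence, the canonical basis of a quantum group of type $B_n$ does not expand positively in a PBW basis when $n\geq 12$.
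\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Overview}

The Kazhdan-Lusztig polynomials $P_{y,w}$ of a Coxeter system $(W,S)$ have nonnegative coefficients \cite{EW,KL2}. By a theorem of Polo \cite{Polo}, nothing more can be said about them individually, even for symmetric groups: every polynomial in $1+q\NN[q]$ is a Kazhdan-Lusztig polynomial of some $S_n$.

Lusztig and Vogan \cite{L2,LV1} have defined twisted versions $\Psig_{y,w}$ of these polynomials, indexed by twisted involutions. Here the general positivity theorem concerns the combinations $\frac12(P_{y,w}\pm\Psig_{y,w})$. Marberg \cite{M} has computed these in many finite types, and his data suggest that much more is true for ordinary involutions in $S_n$. For $n\le 9$, which is as far as his tables go, the polynomials $\Psig_{y,w}$ themselves have nonnegative coefficients. In every other irreducible finite type of rank at least three, some coefficient is negative.

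This paper decides whether the symmetric groups really are special in this way. They are not: the pattern breaks by $n=12$, and for larger $n$ any finite string of integers can appear. The proofs are geometric and involve no machine computation. We state our results in Section \ref{summary-sect}, after recalling the relevant definitions and earlier work.

\subsection{Twisted Kazhdan-Lusztig theory}

We use the following conventions.
\begin{itemize}
\item $\NN=\{0,1,2,\dots\}$, and $q=v^2$ where $v$ is an indeterminate.
\item $(W,S)$ is a Coxeter system with length function $\ell$, Bruhat order $\le$, and Kazhdan-Lusztig polynomials $P_{y,w}\in\ZZ[q]$ as in \cite{KL1}.
\item $*$ is an automorphism of $(W,S)$ of order at most two, and $\I=\{w\in W: w^*=w^{-1}\}$.
\item $\cH_{q^2}$ is the Hecke algebra of $(W,S)$ over $\ZZ[v,v^{-1}]$ in which $(T_s+1)(T_s-q^2)=0$. Its bar involution inverts $v$ and each $T_s$.
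\end{itemize}
When $W=S_n$ we always take $*$ to be trivial, so that $\I$ is the set of involutions.

\begin{thmdef}[Lusztig and Vogan \cite{LV1}; Lusztig \cite{L2}]\label{lv-def}
The free $\ZZ[v,v^{-1}]$-module with basis $(a_w)_{w\in\I}$ is an $\cH_{q^2}$-module under the rule
\[
T_sa_w=\begin{cases}
a_{sws^*}&\text{if } ws^*\ne sw>w,\\
q^2a_{sws^*}+(q^2-1)a_w&\text{if } ws^*\ne sw<w,\\
(q+1)a_{sw}+qa_w&\text{if } ws^*=sw>w,\\
(q^2-q)a_{sw}+(q^2-q-1)a_w&\text{if } ws^*=sw<w.
\end{cases}
\]
It has a unique bar involution which fixes $a_1$ and is compatible with that of $\cH_{q^2}$. For each $w\in\I$ it has a unique bar-invariant element $v^{-\ell(w)}\sum_{y\le w}\Psig_{y,w}a_y$ such that $\Psig_{w,w}=1$ and such that $\Psig_{y,w}\in\ZZ[q]$ has degree less than $\frac12(\ell(w)-\ell(y))$ for $y<w$.
\end{thmdef}

By uniqueness, $\Psig_{y,w}$ may be computed in any $*$-stable standard parabolic subgroup containing $w$. Both $P_{y,w}$ and $\Psig_{y,w}$ are multiplicative on direct products \cite[Lemma 3.7]{M}.

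\subsection{Positivity properties}

Put $P^\pm_{y,w}=\frac12(P_{y,w}\pm\Psig_{y,w})$, and consider two possible properties of a triple $(W,S,*)$. The name of the first is taken from \cite{M}.

\begin{property}{A$'$} $P^+_{y,w},P^-_{y,w}\in\NN[q]$ for all $y,w\in\I$.\end{property}

\begin{property}{A$^\sigma$} $\Psig_{y,w}\in\NN[q]$ for all $y,w\in\I$.\end{property}

Property A$'$ was proved for Weyl groups in \cite{LV1}, for the remaining finite Coxeter groups in \cite{M}, and in general by Lusztig and Vogan \cite{LV2}, using \cite{EW}. Property A$^\sigma$ holds in rank two \cite[Section 4]{M}. According to \cite[Table 2]{M}, it also holds in types $A_1,\dots,A_8$, while it fails in types
\begin{equation}\label{bad-types}
{}^2A_3,\quad {}^2A_4,\quad BC_3,\quad D_4,\quad {}^2D_4,\quad {}^2F_4,\quad H_3.
\end{equation}
Here a left superscript indicates that $*$ is nontrivial. Every irreducible finite triple of rank at least three, other than those of type $A_n$, has a $*$-stable standard parabolic subgroup in this list. Among finite Coxeter groups, then, only the symmetric groups remain to be considered.

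\subsection{Outline of main results}\label{summary-sect}

Our first theorem gives two explicit families of polynomials.

\begin{theorem}\label{family-thm} Let $r$ be a positive integer.
\begin{enumerate}
\item[(a)] There are involutions $y<w$ in $S_{4r+8}$ with
\[\Psig_{y,w}=1+2q+(2r+2)q^2+(4r+2)q^3-r^2q^4.\]
In particular $\Psig_{y,w}(1)=(r+1)(7-r)$, which is negative for $r\ge8$.
\item[(b)] There are involutions $y<w$ in $S_{4r+8}$ with
\[\Psig_{y,w}=1+2q+2q^2+2q^3+2q^{2r}+4q^{2r+1}-q^{4r}\]
and such that, if $r\ge2$, the difference $P_{y,w}-q^{4r}$ has degree at most $3r+1$.
\item[(c)] In $S_{12}$ one has $\Psig_{y,w}=1+2q+4q^2+6q^3-q^4$ for
\[y=(1\ 3)(2\ 8)(4\ 9)(5\ 11)(6\ 7)(10\ 12)\qquad\text{and}\qquad w=(1\ 8)(2\ 9)(4\ 11)(5\ 12).\]
\end{enumerate}
\end{theorem}

From these we derive our main result, a counterpart of Polo's theorem.

\begin{theorem}\label{main-thm} Let $m\in\NN$.
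\begin{enumerate}
\item[(a)] For any $c_0,\dots,c_m\in\ZZ$ and $k\ge m+9$, there are involutions $y<w$ in a symmetric group such that the coefficients of $q^k,\dots,q^{k+m}$ in $\Psig_{y,w}$ are $c_0,\dots,c_m$.
\item[(b)] For any $a,b_0,\dots,b_m\in\NN$ and $k\ge 9m+17$, there are involutions $y<w$ in a symmetric group such that the coefficients of $q^k,\dots,q^{k+m}$ are $0,\dots,0,a$ in $P^+_{y,w}$ and $b_0,\dots,b_m$ in $P^-_{y,w}$.
\end{enumerate}
\end{theorem}

Taking $m=0$ in part (b), we see that in any degree $k\ge17$, Property A$'$ is the only constraint on the pair of coefficients of $P_{y,w}$ and $\Psig_{y,w}$, even for symmetric groups. We also obtain two corollaries.

\begin{corollary}\label{class-cor}
There is an integer $n_0\in\{8,9,10\}$ such that an irreducible finite triple $(W,S,*)$ has Property A$^\sigma$ if and only if it has rank at most two or type $A_n$ with $n\le n_0$.
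\end{corollary}

\begin{corollary}\label{pbw-cor}
For $n\ge12$, some entry of the matrix expressing the canonical basis of $U_v^+(\mathfrak{so}_{2n+1})$ in a suitable PBW basis has coefficients of both signs.
\end{corollary}

We have not determined $n_0$. Unlike Polo's theorem, Theorem \ref{main-thm} prescribes a stretch of coefficients and not a whole polynomial. We also do not treat the structure constants $h^\sigma_{x,y;z}$ studied in \cite{M}.

Our construction starts from the singularity of Kashiwara and Saito \cite{KS}, whose resolution is responsible for the $2$-torsion found by Braden \cite{WB}. We replace four of its coordinates by products of new variables. The use of large auxiliary blocks to place a class in a chosen degree is in the spirit of \cite{Polo}. The place to look for a sign was suggested by Leclerc's imaginary vectors \cite{Le} and by the bases of orbifold cluster algebras in \cite{FT}, although neither enters the proofs. Other failures of positivity for canonical bases in non-simply-laced types were found by Tsuchioka; see the account in \cite{BD}.

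Section \ref{slice-sect} expresses $\Psig_{y,w}$ as a trace on a transversal slice. In Section \ref{sing-sect} we compute such traces for a family of affine varieties, and in Section \ref{sym-sect} we find these varieties as slices in symmetric groups and prove the results above.

\section{Computations on transversal slices}\label{slice-sect}

\subsection{Facts about intersection cohomology}

Our identities between polynomials will be checked at prime powers, so we now allow $q$ to denote a prime power. Varieties are taken over an algebraic closure $\kk$ of $\mathbb F_q$, and $\Fr$ raises coordinates to the $q$th power.

\begin{notation}
For an equidimensional variety $X$, let $\IC(X)$ be its $l$-adic intersection cohomology complex, normalized to be the constant sheaf in degree $0$ on the smooth locus. If $\phi$ is the Frobenius map of an $\mathbb F_q$-structure on $X$ and $\phi(x)=x$, put
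\[\Tr(X,\phi,x)=\sum_i(-1)^i\,\mathrm{tr}\bigl(\phi,\cH^i_x\IC(X)\bigr).\]
\end{notation}

Besides the decomposition theorem and the Grothendieck trace formula, we need these standard facts; see \cite{BBD}.
\begin{enumerate}
\item[(F1)] For $h>0$, the support of $\cH^h\IC(X)$ has codimension greater than $h$.
\item[(F2)] The formation of $\IC$ commutes with products and with smooth pullback.
\item[(F3)] If $\phi(x,x')=(\Fr\,x',\Fr\,x)$ on $X\times X$ and $\Fr\,x=x$, then $\Tr(X\times X,\phi,(x,x))=\Tr(X,\Fr^2,x)$.
\end{enumerate}

\begin{lemma}\label{stalk-lem} Let $r\ge1$. For the following hypersurfaces, the stalk of $\IC$ at the origin lies in even degrees, and both $\sum_i\dim\cH^{2i}_0\IC\cdot q^i$ and the trace of $\Fr$ equal the given polynomial.
\begin{enumerate}
\item[(a)] For $x_1y_1+\dots+x_ry_r=0$, the polynomial $1+q^{r-1}$.
\item[(b)] For $x_0x_1\cdots x_r=0$, the constant $r+1$.
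\item[(c)] For $x_0x_1\cdots x_r=\xi\eta$, the polynomial $1+rq$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (b), and in (a) with $r=1$, we simply count smooth components. In (a) with $r\ge2$, the stalk is the primitive cohomology of a split smooth quadric of dimension $2r-2$. In (c), the closure of the graph of the $r$ rational functions $\xi/(x_0\cdots x_i)$, for $0\le i<r$, is the usual toric resolution. Its nontrivial fibres are chains of $j$ projective lines, lying over the loci of codimension $j+2$ where $\xi$, $\eta$ and exactly $j+1$ of the $x_i$ vanish. The resolution is therefore small, and the stalk is the cohomology of a chain of $r$ lines.
\end{proof}

\subsection{Slices through involutions}

Let $\cB$ be the variety of complete flags in $V=\kk^n$. The orbits of $G=\GL(V)$ on $\cB\times\cB$ are the sets
\[\cO_w=\bigl\{(F,F'):\dim F_i\cap F'_j=\#\{k\le i:w(k)\le j\}\text{ for all }i,j\bigr\}\qquad(w\in S_n).\]
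The map $\sigma(F,F')=(F',F)$ sends $\cO_w$ to $\cO_{w^{-1}}$.

\begin{theorem}[Kazhdan and Lusztig \cite{KL2}; Lusztig and Vogan {\cite[Sections 1--3]{LV1}}]\label{geom-thm}
Let $y\le w$ and $x\in\cO_y$.
\begin{enumerate}
\item[(a)] $P_{y,w}=\sum_i\dim\cH^{2i}_x\IC(\overline\cO_w)\,q^i$, and this equals $\Tr(\overline\cO_w,\Fr,x)$ if $\Fr$ fixes $x$.
\item[(b)] If $y,w$ are involutions and $\sigma\Fr$ fixes $x$, then $\Psig_{y,w}=\Tr(\overline\cO_w,\sigma\Fr,x)$.
\end{enumerate}
\end{theorem}

We will specify $y$ by giving a set $\Omega$ of size $n$ with a total order $<_1$ and an involution $p\mapsto\bar p$. Numbering $\Omega$ according to $<_1$ turns this involution into an element $y\in S_n$. Write $p<_2p'$ if $\bar p<_1\bar p'$, and write $p\prec p'$ if both $p<_1p'$ and $p<_2p'$.

Let $(e_p)_{p\in\Omega}$ be the standard basis of $V$, and let $F^1,F^2$ be the coordinate flags given by the two orders. Then $(F^1,F^2)\in\cO_y$. The matrix $\tau:e_p\mapsto e_{\bar p}$ exchanges these flags, and we put $\bar g=\tau g\tau$ for $g\in G$. Define
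\[U=\bigl\{u\in G: ue_p-e_p\in\mathrm{span}\{e_{p'}:p\prec p'\}\text{ for all }p\bigr\},\qquad N_w=\{u\in U:(uF^1,F^2)\in\overline\cO_w\}.\]
Then $N_w$ is the usual transversal slice \cite{KL2}. It is empty unless $y\le w$, in which case it is irreducible of dimension $\ell(w)-\ell(y)$, its general point maps to $\cO_w$, and the action map $G\times N_w\to\overline\cO_w$ is smooth. The involution
\[\theta:U\to U,\qquad\theta(u)=\bar u^{-1}\]
sends $N_w$ to $N_{w^{-1}}$, because $(F^2,uF^1)$ and $(\theta(u)F^1,F^2)$ lie in one $G$-orbit.

\begin{lemma}\label{slice-lem}
If $w\ge y$ is an involution then $\Psig_{y,w}=\Tr(N_w,\theta\Fr,1)$.
\end{lemma}

\begin{proof}
By Lang's theorem, $\tau\sigma\Fr$ is conjugate to $\sigma\Fr$ under $G$. Hence $\Psig_{y,w}$ is the trace of $\tau\sigma\Fr$ at $(F^1,F^2)$. Let $\tilde N=\{(h,g,g')\in G\times U\times U:g'^{-1}g\in N_w\}$. The maps
\[(h,g,g')\mapsto(hgF^1,hg'F^2)\in\overline\cO_w\qquad\text{and}\qquad(h,g,g')\mapsto g'^{-1}g\in N_w\]
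are smooth. They carry the involution $(h,g,g')\mapsto(\bar h,\bar g',\bar g)$ of $\tilde N$ to $\tau\sigma$ and to $\theta$, respectively. Now apply (F2) at $(1,1,1)$.
\end{proof}

\subsection{A special case of the slice construction}

\begin{proposition}\label{quadric-prop}
Let $y\le w$ be involutions in a symmetric group, and let $H$ be a finite product of factors $1+q^j$ with $j\ge1$. Then there are involutions $y'\le w'$ in a symmetric group with $P_{y',w'}=HP_{y,w}$ and $\Psig_{y',w'}=H\Psig_{y,w}$.
\end{proposition}

\begin{proof}
By multiplicativity on the subgroups $S_a\times S_b\subset S_{a+b}$, it suffices to find a pair with $P=\Psig=1+q^j$. Take $n=j+3$ and let the involution of $\Omega=\{1,\dots,n\}$ fix $1$ and $n$ and reverse the other points. An element of $U$ is given by a column $\alpha$ and a row $\beta$ of length $j+1$, together with a corner entry $c$. The $\sigma$-stable conditions $F_1\subset F'_{n-1}$ and $F_1'\subset F_{n-1}$ read $c=\beta\alpha=0$. This quadric is irreducible and $\theta$-stable, so it is the slice of an involution. On it, $\theta$ acts by $(\alpha,\beta)\mapsto(g\alpha,\beta g^{-1})$, where $-g\in\GL_{j+1}$ is the reversal matrix. By Lang's theorem $\theta\Fr$ is conjugate to $\Fr$, and Lemma \ref{stalk-lem}(a) gives the result.
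\end{proof}

\section{Computations for a family of singularities}\label{sing-sect}

\subsection{The varieties}

Fix a nonempty sequence $\mathbf d=(d_1,\dots,d_e)$ of positive integers and put $d_0=d_{e+1}=1$. Let $E$ be the space of tuples $x=(x_0,\dots,x_e)$ of linear maps $x_i:\kk^{d_i}\to\kk^{d_{i+1}}$, and define
\[f(x)=x_e\cdots x_1x_0\in\kk,\qquad Z=\{x:f(x)=0\},\qquad Z^+=\{(x,\xi,\eta):f(x)=\xi\eta\}.\]
The polynomial $f$ is square-free, since it has degree at most one in each variable. Write $z(q)=\Tr(Z,\Fr,0)$ and $z^+(q)=\Tr(Z^+,\Fr,0)$.

Let $V_1,\dots,V_4$ be copies of $\kk^2$ with basis $e_1,e_2$, and consider $2\times2$ matrices
\[V_1\xrightarrow{\ a\ }V_2\xrightarrow{\ b\ }V_3\qquad\text{and}\qquad V_1\xrightarrow{\ a'\ }V_4\xrightarrow{\ b'\ }V_3.\]
We regard $a,b,a',b'$ as the edges, numbered $1,2,3,4$, of a square with vertices $V_j$. Let $X=X_{\mathbf d}$ be the variety of tuples $(a,b,a',b',x^{1},x^{2},x^{3},x^{4})$, with each $x^i\in E$, such that
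\begin{gather}
ba=0,\qquad b'a'=0,\qquad\rank\begin{pmatrix}a\\a'\end{pmatrix}\le1,\qquad\rank\begin{pmatrix}b&b'\end{pmatrix}\le1,\label{ks-eq}\\
a_{11}=f(x^1),\qquad b_{11}=f(x^2),\qquad a'_{12}=f(x^3),\qquad b'_{21}=f(x^4).\label{mark-eq}
\end{gather}
The equations \eqref{ks-eq} alone define the Kashiwara-Saito singularity. With $J=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, the formula
\[\theta(a,b,a',b',x^1,x^2,x^3,x^4)=(a'J,Jb',aJ,Jb,x^3,x^4,x^1,x^2)\]
defines an involution of $X$, and we put $\phi=\theta\Fr$. We identify $Z^4$ with the subvariety of $X$ on which $a,b,a',b'$ all vanish.

Let $\bP=\prod_j\PP(V_j)$, and let $Y\subset X\times\bP$ consist of the points whose lines $(L_1,\dots,L_4)$ satisfy
\[a\in\mathrm{Hom}(V_1/L_1,L_2),\quad b\in\mathrm{Hom}(V_2/L_2,L_3),\quad a'\in\mathrm{Hom}(V_1/L_1,L_4),\quad b'\in\mathrm{Hom}(V_4/L_4,L_3).\]
Four matrices admit such lines exactly when they satisfy \eqref{ks-eq}, so the proper map $\pi:Y\to X$ is surjective. Over a given point of $X$, the line $L_j$ is arbitrary if both maps adjacent to $V_j$ vanish, and is determined otherwise. In particular $\pi^{-1}(0)=\bP$. We lift $\theta$ to $Y$ by
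\[\theta(L_1,L_2,L_3,L_4)=(JL_1,L_4,JL_3,L_2).\]

\begin{lemma}\label{chart-lem}
Over any of the sixteen standard affine charts of $\bP$, with coordinates $\zeta_1,\dots,\zeta_4$, the variety $Y$ is a product of four hypersurfaces
\[Y_i=\Bigl\{f(x^i)=\varepsilon_i\prod_{j\in K_i}\zeta_j\Bigr\}\]
in disjoint sets of variables. Here $K_i$ is a set of endpoints of the $i$th edge, the sets $K_i$ partition $\{1,2,3,4\}$, and $\varepsilon_i$ vanishes exactly when the $i$th map does. Consequently $Y$ and $X$ are irreducible of dimension $8+4\dim Z$, and $\pi$ is birational.
\end{lemma}

\begin{proof}
Each of the four maps lies in a line bundle over $\bP$; let $\varepsilon_i$ be a fibre coordinate. The matrix entry in \eqref{mark-eq} is $\varepsilon_i$ times a function with simple zeros along two divisors, as follows:
\[
\begin{array}{c|c|c|c}
a_{11}&b_{11}&a'_{12}&b'_{21}\\\hline
L_1=\kk e_1&L_2=\kk e_1&L_1=\kk e_2&L_4=\kk e_1\\
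L_2=\kk e_2&L_3=\kk e_2&L_4=\kk e_2&L_3=\kk e_1
\end{array}
\]
Each of the eight coordinate divisors occurs once. After absorbing units into the $\varepsilon_i$, we obtain the product decomposition. The equation of $Y_i$ is linear in $\varepsilon_i$ with coprime coefficients, so $Y_i$ is irreducible. As the charts overlap, $Y$ is irreducible. Finally, $\pi$ is an isomorphism where all four maps are nonzero.
\end{proof}

\subsection{The decomposition}

\begin{proposition}\label{decomp-prop}
There is an isomorphism
\[R\pi_*\IC(Y)\cong\IC(X)\oplus\IC(Z^4)(-4)[-8]\]
which is compatible with both $\Fr$ and $\phi$.
\end{proposition}

\begin{proof}
By the decomposition theorem, the left side is a sum of complexes $\IC(X',\mathcal L)[-m]$, where $X'\subset X$ is closed and irreducible, say of codimension $c$. By self-duality, if the pair $(X',m)$ occurs then so does $(X',2c-m)$. As $\pi$ is birational, the only summand with $X'=X$ is $\IC(X)$. Consider a summand with $X'\ne X$ and $m\ge c$. We claim that $X'$ is a component of $Z^4$ and $m=c=8$.

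For general $x\in X'$ we have $H^m(\pi^{-1}(x),\IC(Y))\ne0$. Hence for some $h$, the support of $\cH^h\IC(Y)$ contains an irreducible locally closed set $\Sigma$ which dominates $X'$ with general fibres of dimension $\delta\ge(m-h)/2$. Then
\begin{equation}\label{upper-eq}
\codim\Sigma=c-\delta\le m-\delta\le h+\delta.
\end{equation}
Shrink $\Sigma$ so that it lies in a chart of Lemma \ref{chart-lem} and each $\varepsilon_i$ vanishes everywhere or nowhere on it. By (F2) we may also assume that its projection $\Sigma_i\subset Y_i$ lies in the support of $\cH^{h_i}\IC(Y_i)$, where $\sum_ih_i=h$. Let $O$ be the set of edges $i$ with $\varepsilon_i=0$ on $\Sigma$. By (F1) we have $\codim\Sigma_i\ge h_i$, with strict inequality unless $\Sigma_i$ is dense. In particular the inequality is strict for $i\in O$. Therefore $\codim\Sigma\ge h+|O|$, and \eqref{upper-eq} gives $|O|\le\delta$.

On the other hand, $\delta$ is at most the number of vertices of the square whose two edges both lie in $O$. This number is less than $|O|$ unless $|O|\in\{0,4\}$. If $O$ is empty then $\delta=0$ and $\codim\Sigma\le h$, so $\Sigma$ is dense by (F1), contrary to $X'\ne X$. Thus $|O|=\delta=4$, and the general fibre of $\Sigma\to X'$ is dense in $\bP$. It follows that $\Sigma$ meets the locus where no $\zeta_j$ vanishes. There $Y$ is smooth, so $h=0$. The two bounds on $\codim\Sigma$ now force $m=c=8$. Since $X'\subset Z^4$ and $Z^4$ has codimension $8$, the claim follows.

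It remains to identify the local system. Let $Z^\circ\subset Z^4$ be the dense open set where $df$ is nonzero at each $x^i$. Then $Y$ is smooth along $\pi^{-1}(Z^\circ)=Z^\circ\times\bP$. So the restriction of $\cH^8R\pi_*\IC(Y)$ to $Z^\circ$ is the constant sheaf $H^8(\bP)$, on which $\Fr$ and $\phi$ both act by $q^4$. By (F1), $\cH^8\IC(X)$ vanishes at the generic points of $Z^4$. This determines the second summand. The decomposition is the decomposition of a shifted semisimple perverse sheaf by supports, so it is preserved by both Frobenius maps.
\end{proof}

\subsection{The traces}

We can now prove the main result of this section.

\begin{theorem}\label{trace-thm}
For every sequence $\mathbf d$ we have
\[\Tr(X_{\mathbf d},\phi,0)=(q+1)^2\bigl(q^2-1+2z^+(q^2)\bigr)-q^4z(q^2)^2.\]
\end{theorem}

\begin{proof}
By Proposition \ref{decomp-prop} and the trace formula,
\[\Tr(X,\phi,0)+q^4\,\Tr(Z^4,\phi,0)=\sum_{L\in\bP,\ \phi(L)=L}\Tr(Y,\phi,L).\]
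The map $\theta$ exchanges the factors of $Z^4$ in two pairs, so $\Tr(Z^4,\phi,0)=z(q^2)^2$ by (F3).

Suppose $L=(L_1,\dots,L_4)$ is fixed by $\phi$. Then $L_1$ and $L_3$ each have the form $\kk(e_1+\lambda e_2)$ with $\lambda^{q+1}=1$. This gives $(q+1)^2$ choices, and neither line is a coordinate line. The line $L_2$ is any of the $q^2+1$ points of $\PP^1(\mathbb F_{q^2})$, and $L_4=\Fr\,L_2$. If $L_2$ is not a coordinate line, then $Y$ is smooth at $L$ and the trace is $1$.

Suppose $L_2=\kk e_2$. Consider the $\phi$-stable open set of $Y$ on which $L_1,L_3$ are not coordinate lines, $L_2=\kk(\zeta e_1+e_2)$, and $L_4=\kk(\zeta'e_1+e_2)$. On it, $b$ and $b'$ are determined by the lines together with $x^2$ and $x^4$. The maps $a$ and $a'$ are determined by the lines together with $a_{21}$ and $a'_{22}$. The remaining equations are
\[f(x^1)=\zeta a_{21}\qquad\text{and}\qquad f(x^3)=\zeta'a'_{22}.\]
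So this open set maps smoothly to $Z^+\times Z^+$, and $\theta$ exchanges the two factors. By (F2) and (F3) the trace at $L$ is $z^+(q^2)$. The case $L_2=\kk e_1$ is the same, using $L_2=\kk(e_1+\zeta e_2)$, $L_4=\kk(e_1+\zeta'e_2)$ and the equations $f(x^2)=-\zeta b_{12}$, $f(x^4)=-\zeta'b'_{22}$. Summing over $L$ gives the formula.
\end{proof}

For Theorem \ref{main-thm}(b) we also need the dimensions of the highest stalks.

\begin{proposition}\label{gap-prop}
Let $\mathbf d=(r)$ with $r\ge2$. Then $\cH^i_0\IC(X)=0$ whenever $i>6r+2$ and $i\ne8r$, while $\dim\cH^{8r}_0\IC(X)\le1$.
\end{proposition}

\begin{proof}
Partition $\bP=\pi^{-1}(0)$ into torus orbits. Fix an orbit and a chart containing it, and let $k_i$ be the number of $j\in K_i$ for which $\zeta_j$ vanishes on the orbit. The orbit has dimension $4-\sum_ik_i$. Along it, the stalks of $\IC(Y_i)$ are as follows.
\begin{itemize}
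\item If $k_i=0$, they lie in degree $0$, since $Y_i$ is smooth there.
\item If $k_i=1$, they have dimension one in degrees $0$ and $2r$ and vanish otherwise, by Lemma \ref{stalk-lem}(a).
\item If $k_i=2$, they lie in degrees at most $2r+1$ by (F1), since $\dim Y_i=2r+2$.
\end{itemize}
In each case the top degree exceeds $2k_i$ by at most $2r-2$. If some $k_i$ is zero, the compactly supported cohomology of the orbit with coefficients in $\IC(Y)$ therefore lies in degrees at most $8+3(2r-2)=6r+2$.

Otherwise every $k_i$ is one. The orbit is then a point, given by a bijection sending each edge of the square to one of its endpoints, and there are two such bijections. Above degree $6r$, each of these points contributes a single dimension, in degree $8r$. Hence above degree $6r+2$ the space $H^*(\bP,\IC(Y))$ is concentrated in degree $8r$, where it has dimension at most two. By Lemma \ref{stalk-lem}(a), the summand $\IC(Z^4)[-8]$ accounts for one dimension in degree $8+4(2r-2)=8r$.
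\end{proof}

\begin{remark}
This proof shows where the sign comes from. The two bijections are the two cyclic orientations of the square, and the reflection $\theta$ exchanges them. The summand supported on $Z^4$ uses up the invariant combination of the two classes, leaving the anti-invariant one for $\IC(X)$.
\end{remark}

\section{Computations for symmetric groups}\label{sym-sect}

\subsection{Realizing the singularities}

\begin{theorem}\label{real-thm}
Let $n=8+4(d_1+\dots+d_e)$. There are involutions $y<w$ in $S_n$ and an isomorphism $N_w\cong X_{\mathbf d}$ which sends $1$ to $0$ and commutes with $\Fr$ and $\theta$.
\end{theorem}

\begin{proof}
Take disjoint sets $C_0,\dots,C_{2e+2}$ of sizes $1,d_1,\dots,d_e,1,d_1,\dots,d_e,1$, and one further point $\po$. Write
\[C_0=\{\ps\},\quad C_{e+1}=\{\pmm\},\quad C_{2e+2}=\{\pt\},\quad C^-=C_1\cup\dots\cup C_e,\quad C^+=C_{e+2}\cup\dots\cup C_{2e+1}.\]
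Let $\Omega$ consist of these points and a barred copy of each. We order $\Omega$ by the first of the following lists, so that $<_2$ is given by the second:
\[
\begin{array}{ccccccccccccc}
<_1:&\ps&C^-&\bar\ps&\pmm&C^+&\po&\bar\po&\bar C^-&\bar\pmm&\pt&\bar C^+&\bar\pt\\[2pt]
<_2:&\bar\ps&\bar C^-&\ps&\bar\pmm&\bar C^+&\bar\po&\po&C^-&\pmm&\bar\pt&C^+&\pt
\end{array}
\]
Within $C^\pm$ and $\bar C^\pm$, the blocks appear in order of increasing index. We choose $<_1$ on each $\bar C_i$ opposite to its order on $C_i$, so that each block is an antichain for $\prec$.

Put $T=\{\ps,\bar\ps\}$, $B=\{\pt,\bar\pt\}$, and $\Lambda=C^-\cup\{\pmm,\po\}\cup C^+$. No point of $\Lambda$ is comparable under $\prec$ with a point of $\bar\Lambda$. With respect to $\Omega=T\sqcup\Lambda\sqcup\bar\Lambda\sqcup B$, an element of $U$ and its inverse thus have the forms
\[
u=\begin{pmatrix}1&0&0&0\\\alpha&A&0&0\\\alpha'&0&A'&0\\c&\beta&\beta'&1\end{pmatrix},\qquad
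u^{-1}=\begin{pmatrix}1&0&0&0\\-A^{-1}\alpha&A^{-1}&0&0\\-A'^{-1}\alpha'&0&A'^{-1}&0\\\rho+\rho'-c&-\beta A^{-1}&-\beta'A'^{-1}&1\end{pmatrix},
\]
where $\rho=\beta A^{-1}\alpha$ and $\rho'=\beta'A'^{-1}\alpha'$. As free coordinates on $U$ we use $c$, the blocks $(\alpha,A,\beta)$ of $u$, and the three corresponding blocks of $u^{-1}$ involving $\bar\Lambda$. The map $\theta$ exchanges these two triples.

For flags $F,F'$ and $p\in\Omega$, let $F(p)$ be the member of $F$ whose dimension is the position of $p$ under $<_1$. Define $F'(p)$ likewise using $<_2$. For a block we use its last point. Let $\mathcal X\subset\cB\times\cB$ be the closed $G$-stable set defined by these conditions:
\begin{enumerate}
\item[(i)] $F(C_i)\subset F'(C_{i+1})$ for $0\le i\le2e$, and $F(\bar\ps)\subset F'(\pmm)$.
\item[(ii)] The pair $(F',F)$ satisfies (i).
\item[(iii)] $\dim F(\po)\cap F'(\bar\po)\ge2$.
\item[(iv)] $F(\bar\ps)\cap F'(\ps)\ne0$.
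\item[(v)] $F(\bar\pmm)+F'(\pmm)\ne V$.
\end{enumerate}
Each of (iii)--(v) involves two subspaces of equal dimension, so $\mathcal X$ is $\sigma$-stable. We now compute $N=\{u\in U:(uF^1,F^2)\in\mathcal X\}$.

Condition (i) says that $c=0$ and that the only off-diagonal entries of $\alpha,A,\beta$ which may be nonzero are those along the arrows
\begin{equation}\label{arrows}
C_0\to C_1\to\dots\to C_{2e+2},\qquad\bar\ps\to\pmm\to\bar\pt,\qquad T\to\po\to B.
\end{equation}
Assume this. Let $V_1,V_2,V_3,V_4$ have the ordered bases indexed by $(\ps,\bar\ps)$, $(\pmm,\po)$, $(\pt,\bar\pt)$, $(\bar\pmm,\bar\po)$. Let $a$ consist of the rows $\pmm,\po$ of $A^{-1}\alpha$, and let $b$ consist of the columns $\pmm,\po$ of $\beta A^{-1}$. The entries of $A^{-1}\alpha$, $\beta A^{-1}$ and $\rho$ are signed sums over paths in \eqref{arrows}. From this we read off three facts.
\begin{enumerate}
\item[(1)] Let $x^1,x^2\in E$ be the maps along the two halves of the long chain, with the first map of each half multiplied by $(-1)^e$. Then $a_{11}=f(x^1)$ and $b_{11}=f(x^2)$. The other six entries of $a$ and $b$ are the six remaining free entries of $\alpha$ and $\beta$.
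\item[(2)] We have $\rho=ba$, since every path from $T$ to $B$ passes through exactly one of $\pmm,\po$.
\item[(3)] The rows of $A^{-1}\alpha$ indexed by $C^+$ are multiples of the row $\pmm$. The columns of $\beta A^{-1}$ indexed by $C^-$ are multiples of the column $\pmm$.
\end{enumerate}

Condition (ii) is condition (i) for $\theta(u)$. It gives $\rho+\rho'=c$ and coordinates $x^3,x^4,a',b'$ which satisfy the last two equations of \eqref{mark-eq}, with $\rho'=b'a'$. In $u^{-1}$ the roles of $A^{-1}\alpha$ and $\beta A^{-1}$ are played by $-\alpha'$ and $-\beta'$. So $a'$ consists of the rows $\bar\pmm,\bar\po$ of $-\alpha'$, and $b'$ consists of the columns $\bar\pmm,\bar\po$ of $-\beta'$, and the barred version of (3) holds for $\alpha'$ and $\beta'$.

For the remaining conditions, let $Q_1,Q_2\subset\Omega$ be initial segments for $<_1,<_2$. Put $Q=Q_1\cap Q_2$, $R=Q_1\setminus Q_2$, and $D=\Omega\setminus(Q_1\cup Q_2)$. The intersection of the corresponding members of $uF^1$ and $F^2$ is identified with the kernel of the submatrix of $u$ with rows $R\cup D$ and columns $Q\cup R$. Its dimension is therefore $|Q|-\rank M$, where
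\[M=u_{DQ}-u_{DR}\,u_{RR}^{-1}\,u_{RQ},\]
and the sum of the two subspaces has codimension $|D|-\rank M$.
\begin{itemize}
\item In (iii) we have $Q=T$, $R=\Lambda$, $D=B$, so the condition is $c=\rho$. Given $c=0$, this together with $\rho+\rho'=c$ amounts to $ba=b'a'=0$.
\item In (iv) we have $Q=T$ and $R=C^-$. The rows $\pmm,\po$ of $M$ form $a$, and the rows $\bar\pmm,\bar\po$ form $-a'$. The rows in $\bar C^+$ are multiples of the row $\bar\pmm$, and those in $C^+\cup B$ vanish. So (iv) is the first rank condition in \eqref{ks-eq}.
\item In (v) we have $D=B$ and $R=C^+$. The columns $\pmm,\po$ of $M$ form $b$, and the columns $\bar\pmm,\bar\po$ form $-b'$. The columns in $\bar C^-$ are multiples of the column $\bar\pmm$, and those in $T\cup C^-$ vanish. So (v) is the second rank condition in \eqref{ks-eq}.
\end{itemize}
Thus $N\cong X_{\mathbf d}$, compatibly with $\Fr$ and $\theta$.

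Finally, $\mathcal X$ is a union of orbit closures, so $N$ is a union of slices. It is irreducible by Lemma \ref{chart-lem}, so $N=N_w$ for a unique $w>y$. Since $N_{w^{-1}}=\theta(N)=N$, this $w$ is an involution. It is the largest permutation above $y$ satisfying (i)--(v), and so does not depend on $q$.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{family-thm}]
By Lemma \ref{slice-lem} and Theorem \ref{real-thm}, the expression in Theorem \ref{trace-thm} is a polynomial $\Psig_{y,w}$ in $S_n$.

For (a), let $\mathbf d=(1,\dots,1)$ have $r$ terms. By Lemma \ref{stalk-lem}, $z=r+1$ and $z^+=1+rq$. Hence
\[\Psig_{y,w}=(q+1)^2\bigl(1+(2r+1)q^2\bigr)-(r+1)^2q^4,\]
which expands as stated.

For (b), let $\mathbf d=(r)$. Now $z=1+q^{r-1}$ and $z^+=1+q^r$, so
\[\Psig_{y,w}=(q+1)^2(1+q^2+2q^{2r})-(q^2+q^{2r})^2,\]
which again expands as stated. Suppose $r\ge2$. By Proposition \ref{gap-prop}, the only possible term of $P_{y,w}$ above degree $3r+1$ is $q^{4r}$, with coefficient at most one. By Property A$'$ this coefficient is not zero.

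For (c), let $\mathbf d=(1)$. The involution of $\Omega$ in the proof of Theorem \ref{real-thm} is the stated $y$. In one-line notation the two permutations in (c) are
\[y=[3,8,1,9,11,7,6,2,4,12,5,10]\qquad\text{and}\qquad w=[8,9,3,11,12,6,7,1,2,10,4,5].\]
Conditions (i) and (iii)--(v) read
\begin{gather*}
F_1\subset F'_8,\qquad F_3\subset F'_9,\qquad F_4\subset F'_{11},\\
\dim F_6\cap F'_6\ge2,\qquad\dim F_3\cap F'_3\ge1,\qquad\dim F_9\cap F'_9\ge7.
\end{gather*}
These hold on $\cO_w$, as does (ii) since $w$ is an involution. So $N_w\subset N$. Comparing sorted initial segments shows that $y<w$, and $\ell(w)-\ell(y)=40-28=12=\dim N$. Thus $N_w=N$, and (c) is the case $r=1$ of (a).
\end{proof}

\begin{remark}
For the pair in (c), the same method gives the ordinary polynomial. By Lemma \ref{stalk-lem}(c), the trace of $\Fr$ at a point of $\bP(\mathbb F_q)$ is $\prod_i(1+k_iq)$, with $k_i$ as in the proof of Proposition \ref{gap-prop}. Expanding and summing gives $\sum_j\mu_jq^j(1+q)^{4-j}$, where $(\mu_j)=(1,8,20,16,2)$ counts the ways to choose $j$ edges of the square and match them with distinct endpoints. Subtracting $q^4z^4=16q^4$ yields $P_{y,w}=1+12q+50q^2+84q^3+31q^4$.
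\end{remark}

\begin{proof}[Proof of Theorem \ref{main-thm}]
For (a), choose $K\in\NN$ with $K\ge c_i$ for all $i$. Put $h_{m+1}=\dots=h_{m+4}=K$, and define
\[h_i=h_{i+4}+2h_{i+3}+4h_{i+2}+6h_{i+1}-c_i\qquad\text{for }i=m,m-1,\dots,0.\]
By descending induction, $h_i\ge13K-K\ge K\ge0$. Since $2(k-4)>k+m$, we have
\[H=\prod_{j=0}^{m+4}(1+q^{k-4+j})^{h_j}\equiv1+\sum_{j=0}^{m+4}h_jq^{k-4+j}\pmod{q^{k+m+1}}.\]
By the choice of $h_i$, the coefficient of $q^{k+i}$ in $(1+2q+4q^2+6q^3-q^4)H$ is $c_i$ for $0\le i\le m$. Now apply Proposition \ref{quadric-prop} to the pair in Theorem \ref{family-thm}(c).

For (b), take the pair in Theorem \ref{family-thm}(b) with $r=m+2$. Then $P^+_{y,w}$ has constant term $1$ and $P^-_{y,w}$ has constant term $0$. Both $P^+_{y,w}$ and $P^-_{y,w}-q^{4r}$ have degree at most $3r+1<4r-m$. Since $2(k-4r)>k+m$, we have
\[H=(1+q^{k+m})^a\prod_{i=0}^m(1+q^{k-4r+i})^{b_i}\equiv1+aq^{k+m}+\sum_{i=0}^mb_iq^{k-4r+i}\pmod{q^{k+m+1}}.\]
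In degrees $k,\dots,k+m$, the product $HP^+_{y,w}$ thus reduces to $aq^{k+m}$, and $HP^-_{y,w}$ reduces to $\sum_ib_iq^{k+i}$. Proposition \ref{quadric-prop} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{class-cor}]
Property A$^\sigma$ passes to $*$-stable standard parabolic subgroups. By \cite{M} it holds in rank at most two and in type $A_8$, and fails in the types \eqref{bad-types}. It fails in type $A_{11}$ by Theorem \ref{family-thm}(c).
\end{proof}

\begin{proof}[Proof of Corollary \ref{pbw-cor}]
Orient the diagram $A_{2n-1}$ towards its middle vertex. The reflection of this quiver is an admissible automorphism, and the folded Cartan datum has type $B_n$. By \cite{L1} (see also \cite[Chapter 11]{DDPW}), the coefficients of the canonical basis in the PBW basis attached to this orientation are, up to monomial factors, the traces of the twisted Frobenius map on the stalks of the complexes $\IC$ of orbit closures. In dimension vector $(1,2,\dots,n,\dots,2,1)$, the representations whose maps are all injective form an open set. Taking images in the middle space gives a smooth map from this set onto $\cB\times\cB$, which matches orbits with orbits and carries the reflection to $\sigma$. By (F2) and Theorem \ref{geom-thm}(b), every $\Psig_{y,w}$ for $S_n$ is thus a coefficient up to a monomial factor. Now apply Theorem \ref{family-thm}(c).
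\end{proof}

\end{document}
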